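\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
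\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\ii}{\mathrm i}
\newcommand{\ind}{\mathbf 1}
\newcommand{\sn}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Optimal selections of bounded variation]{Optimal selections of bounded variation\\ for roots of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the roots of a monic complex polynomial of degree $n$, with $C^{n-1,1}$-coefficients on a bounded Lipschitz domain of any dimension, can be parameterized by special functions of bounded variation. The order of differentiability is optimal, the bound is sharp and scale-invariant, and the discontinuities lie on finitely many flat hypersurfaces. The gradient of the parameterization, and that of any continuous root, belongs to the endpoint space $L^{n/(n-1)}_w$. This answers questions of Parusi\'nski and Rainer. For coefficients of any H\"older order $s>0$ we find the optimal exponent of integrability of the jumps, which is $n/s$. Finally, bounded variation persists for coefficients in $W^{n,1}$, and it is achieved by ordering the roots along a generic direction of the complex plane.
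\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The main results}

Let $n\ge2$ and $m\ge1$, and let $\Om\subseteq\R^m$ be a bounded Lipschitz domain. To a map $a=(a_1,\dots,a_n):\Om\to\C^n$ we attach the polynomials
\[
 P_{a(x)}(Z)=Z^n+\sum_{j=1}^n a_j(x)Z^{n-j},\qquad x\in\Om .
\]
A \emph{root} of $P_a$ is a function $\mu$ with $P_{a(x)}(\mu(x))=0$. A \emph{parameterization} of the roots is a map $\la:\Om\to\C^n$ with $P_{a(x)}(Z)=\prod_i(Z-\la_i(x))$ for every $x$. For $m\ge2$ there may be no continuous root.

Parusi\'nski and Rainer \cite[Theorem 1.1]{PR20} proved that there is an integer $k=k(n,m)\ge\max\{n,m\}$ with the following property. If $a\in C^{k-1,1}(\ol\Om,\C^n)$, then some parameterization $\la$ is a special function of bounded variation ($SBV$), is continuous off finitely many $C^{k-1}$-hypersurfaces, and satisfies
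\[
 \|\la\|_{BV(\Om)}\le C\max\{1,\|a\|_{L^\infty(\Om)}\}\max\{1,\|a\|_{C^{k-1,1}(\ol\Om)}\}.
\]
The integer $k$ comes from a resolution of singularities and is not explicit. In \cite[Section 1.4]{PR20} they point out that $k$ is not sharp and that the bound is not scale-invariant, and they ask for better results. We prove that $k=n$ suffices in every dimension, and we find the sharp bound.

Write $s>0$ as $s=k+\al$ with $k\in\N$ and $\al\in(0,1]$. We measure the coefficients by
\[
 R(a):=\max_{j}\|a_j\|_{L^\infty(\Om)}^{1/j},\qquad
 N_s(a):=\max_{j}\Big(R(a)^{n-j}\inf_{c\in\C}\|a_j-c\|_{C^{k,\al}(\ol\Om)}\Big)^{1/n}.
\]
Both quantities are multiplied by $t>0$ when the roots are, and both are at most $\max_j\|a_j\|^{1/j}_{C^{k,\al}(\ol\Om)}$.

We call $E\subseteq\R^m$ a \emph{flat hypersurface} (normal to $e_i$) if every $x\in E$ has a neighborhood in which $E$ coincides with the hyperplane $\{y:y_i=x_i\}$. Such a set is a real analytic hypersurface, possibly disconnected, and it is closed in an open subset of $\R^m$.

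\begin{theorem}\label{thm:main}
Let $a\in C^{n-1,1}(\ol\Om,\C^n)$. The roots of $P_a$ have a parameterization $\la\in SBV(\Om,\C^n)$ such that
\begin{equation}\label{eq:main}
 |D\la|(\Om)+\|\nabla\la\|_{\frac n{n-1},w,\Om}\le C(n,\Om)\,N_n(a).
\end{equation}
In particular,
\begin{equation}\label{eq:mainBV}
 \|\la\|_{BV(\Om)}\le C(n,\Om)\max_{1\le j\le n}\|a_j\|_{C^{n-1,1}(\ol\Om)}^{1/j}.
\end{equation}
The discontinuities of $\la$ have the following structure.
\begin{enumerate}
\item $\la$ is continuous at every point outside a union of $m(n-1)$ flat hypersurfaces.
\item At every $x\in\Om$, $\la$ has a limit within each open orthant with vertex $x$. Outside a countable union of affine subspaces of codimension two, every discontinuity is a jump between the limits from the two sides of a hyperplane.
\end{enumerate}
\end{theorem}

Here $\nabla\la$ is the density of the absolutely continuous part of $D\la$, and $\|\cdot\|_{p,w,\Om}$ is the quasinorm of the weak Lebesgue space $L^p_w(\Om)$. On cubes the estimate has a form that is also invariant under dilations of $x$; see Proposition~\ref{prop:cube}.

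The endpoint exponent $n/(n-1)$ is new already for continuous roots on an interval. The following consequence solves \cite[Open Problem 2]{PR18}.

\begin{corollary}\label{cor:cont}
Let $a\in C^{n-1,1}(\ol\Om,\C^n)$ and let $\mu$ be a continuous root of $P_a$ on an open set $V\subseteq\Om$. Then $\mu\in W^{1,1}(V)$ and
\[
 \|\nabla\mu\|_{\frac n{n-1},w,V}\le C(n,\Om)\,N_n(a).
\]
\end{corollary}

Even for $C^\infty$-coefficients, the discontinuity set of every root can have infinite $\cH^{m-1}$-measure \cite[Example 2.4]{PR20}. The next theorem determines, for each H\"older class, which powers of the jump can be made integrable. It also gives a substitute for bounded variation below the order $n$. Let
\[
 \om_\la(x):=\lim_{r\downarrow0}\diam\la(B_r(x))
\]
be the oscillation of $\la$ at $x$. It is upper semicontinuous and vanishes exactly at the points of continuity.

\begin{theorem}\label{thm:range}
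Let $a:\ol\Om\to\C^n$ be H\"older continuous. There is a parameterization $\la$ with properties \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:main} such that the following holds for every $s=k+\al>0$ with $a\in C^{k,\al}(\ol\Om,\C^n)$. Put $q:=n/s$. Then
\begin{equation}\label{eq:jump}
 \int_\Om\om_\la^{\,q}\,d\cH^{m-1}\le C(n,s,\Om)\,N_s(a)^q.
\end{equation}
If $s\le n$, then for all $h\in\R^m$
\begin{equation}\label{eq:besov}
 \int_{\Om\cap(\Om-h)}|\la(x+h)-\la(x)|^q\,dx\le C(n,s,\Om)\,N_s(a)^q\,|h|.
\end{equation}
If $a\in C^{n-1,1}(\ol\Om,\C^n)$, then $\la$ satisfies all the conclusions of Theorem~\ref{thm:main}.
\end{theorem}

Thus, for $C^\infty$-coefficients, all positive powers of the jump of a single parameterization are integrable. For $s<n$, \eqref{eq:besov} is a bound in the Besov space $B^{1/q}_{q,\infty}$.

If no smoothness of the cuts is required, then the hypothesis can be weakened further and the parameterization can be given by a global rule. For $\theta\in\Sone\subseteq\C$, order the complex numbers $z$ lexicographically by $(\Re\theta z,\Im\theta z)$. Let $\la^\theta(x)$ list the roots of $P_{a(x)}$ in increasing order.

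\begin{theorem}\label{thm:sobolev}
Let $a\in W^{n,1}(\Om,\C^n)$ and $M:=\max_j\|a_j\|^{1/j}_{W^{n,1}(\Om)}$. Then $\la^\theta\in SBV(\Om,\C^n)$ for almost every $\theta\in\Sone$, and
\[
 \fint_{\Sone}\|\la^\theta\|_{BV(\Om)}\,d\theta\le C(n,\Om)\,M.
\]
If $a_1=0$, then also $\|\nabla\la^\theta\|_{\frac n{n-1},w,\Om}\le C(n,\Om)M$ for almost every $\theta$.
\end{theorem}

For $m>n$ such coefficients need be neither continuous nor bounded.

\begin{remark}
The examples in Section~\ref{sec:examples} show that these results are optimal in the following respects.
\begin{itemize}
\item If a single coefficient is only of H\"older order $s<n$, there may be no root of bounded variation.
\item The bound \eqref{eq:main} is attained up to a constant factor, and $L^{n/(n-1)}_w$ cannot be replaced by $L^{n/(n-1)}$.
\item For $m\ge2$, both \eqref{eq:jump} and \eqref{eq:besov} fail for every $q<n/s$.
\item In \cite{PR20} all discontinuities are described as jumps. We prove this in the form (2), with an exceptional set. Some exceptional set is necessary if a jump means two one-sided limits: every parameterization of the roots of the universal cubic has three limit values at some point.
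\end{itemize}
\end{remark}

\subsection{Background}

If all roots are real, then $C^{n-1,1}$-coefficients give locally Lipschitz roots, by Bronshtein's theorem \cite{Br79}. Ghisi and Gobbino \cite{GG13} proved the optimal weak type estimate for radicals of functions in H\"older classes. For curves of general complex polynomials, Parusi\'nski and Rainer established absolute continuity of the roots in \cite{PR16}. In \cite{PR18} they obtained $W^{1,p}$-bounds for all $p<n/(n-1)$ and $C^{n-1,1}$-coefficients. Their later papers \cite{PR24,PR26} treat the continuity of the solution map in this range of $p$, and its reparameterization; see also the survey \cite{PRsurvey}.

To our knowledge, \cite{PR20} has remained the best result on parameterizations in several variables. For the special equation $Z^n=f$ it contains the homogeneous bound, under the assumption $f\in C^{k,\al}$ with $k+\al\ge\max\{n,m\}$. It also shows that $|f|^{1/(k+\al)}$ is integrable along generic level sets of $f/|f|$, which is the model for \eqref{eq:jump}.

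A related problem is the lifting of $BV$-maps to covering spaces. It was solved for the circle in \cite{DI03}, for real projective spaces in \cite{IL19}, and for closed manifolds in \cite{CO20}. The map from roots to coefficients is branched, so these results do not apply directly. We do borrow from \cite{DI03,IL19} the idea of averaging over a family of cuts. Sorting by linear forms is the basis of Almgren's embedding of the space of unordered tuples \cite{Al00}.

\subsection{Idea of the proof}

Assume $a_1=0$, so that $\rho=\max_j|a_j|^{1/j}$ measures the spread of the roots. We divide $\{\rho>0\}$ into maximal dyadic cubes $Q$ on which $P_a$ splits into two factors with uniform bounds after rescaling. The uniform splitting, and the use of a stopping time adapted to it, come from the one-dimensional argument in \cite{PR18}. On each cube we parameterize the roots of the factors by induction on the degree.

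We make no attempt to match the choices on adjacent cubes. If $Q$ has side $\ell_Q$ and $\rho\approx\rho_Q$ on $Q$, then a cut along the whole boundary of $Q$ costs $C\rho_Q\ell_Q^{m-1}$. The induction hypothesis gives the same bound for the variation inside $Q$. So everything depends on the step function with values $\rho_Q/\ell_Q$. We dominate it by the maximal function of gradients of radicals, which places it in $L^{n/(n-1)}_w$. The factors have smaller degree and hence a strictly better exponent. This gap allows us to sum their weak type estimates without loss. Neither resolution of singularities nor Sard's theorem is used.

\subsection{Open problems}

Our cuts are in general not minimal. The second question in \cite[Section 1.4]{PR20} asks which discontinuities the global monodromy forces. Theorems~\ref{thm:range} and~\ref{thm:sobolev} and Section~\ref{sec:examples} contribute to it, but we do not describe the minimal cuts of a given polynomial. Nor do we determine the growth of the constants in $n$.

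\subsection{Structure of the paper}

Section~\ref{sec:examples} contains the examples. The analytic core is the packing estimate in Section~\ref{sec:packing}. Section~\ref{sec:BV} collects what we need on bounded variation. The parameterization is constructed in Section~\ref{sec:adm} and estimated in Section~\ref{sec:proof}. Theorem~\ref{thm:sobolev} is proved in Section~\ref{sec:sobolev}.

\subsection*{Notation}

We put $\N=\{0,1,\dots\}$. The conjugate exponent of $p$ is $p'=p/(p-1)$. The Lebesgue measure of $E$ is $|E|$, and
\[
 \|f\|_{p,w,E}:=\sup_{T>0}T\,|\{x\in E:|f(x)|>T\}|^{1/p};
\]
for $p=\infty$ this means the $L^\infty$-norm. The norm of $C^{k,\al}(\ol\Om)$ is the largest supremum of the derivatives of order at most $k$ plus the largest $\al$-H\"older constant of those of order $k$. On $\C^n$, $|\cdot|$ is the Euclidean norm and $\|\cdot\|_p$ is the $p$-norm.

A \emph{cube} is a half-open set $Q=x+[0,\ell_Q)^m$. Its interior is $Q^\circ$, and its \emph{dyadic subcubes} (including $Q$) arise by repeated bisection. We write $\osc_Qf=\diam f(Q)$.

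For $t>0$ let $t*a:=(t^ja_j)_j$. The roots of $P_{t*a}$ are $t$ times those of $P_a$. We often use the classical bound
\begin{equation}\label{eq:cauchy}
 P_a(z)=0\quad\Longrightarrow\quad |z|\le2\max_j|a_j|^{1/j}.
\end{equation}

\section{Obstructions due to oscillation and monodromy}\label{sec:examples}

The first example is a variant of \cite[Example 4.4]{GG13} and \cite[Example 2.4]{PR20}.

\begin{example}\label{ex:bumps}
Let $m\ge2$ and $s=k+\al>0$. There is $f\in C^{k,\al}(\R^m)$, with compact support in $\Om$, such that every measurable solution of $\mu^n=f$ satisfies, for all $0<q<n/s$,
\[
 \int_\Om\om_\mu^{\,q}\,d\cH^{m-1}=\infty,\qquad
 \limsup_{h\to0}\frac1{|h|}\int_{\R^m}\big||\mu(x+h)|-|\mu(x)|\big|^q\,dx=\infty .
\]
\end{example}

\begin{proof}
Choose $\phi\in C_c^\infty(B_1(0))$ with $\phi(x)=x_1+\ii x_2$ for $|x|\le1/2$. In a compact cube in $\Om$ choose disjoint balls $B_{4r}(p)$, such that for each large $\nu$ exactly $\lfloor2^{\nu m}\nu^{-2}\rfloor$ of them have $r=2^{-\nu}$. This is possible, since the $\nu$-th generation fits into a slab of width $C\nu^{-2}$. Let $f$ be the sum of the functions $r^s\phi((x-p)/r)$. They have disjoint supports and uniformly bounded $C^{k,\al}$-norms, and their $C^k$-norms tend to zero. So $f\in C^{k,\al}(\R^m)$.

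Fix a ball. Let $r/8\le\tau\le r/4$ and $y\in\R^{m-2}$, $|y|\le r/4$. On the circle $t\mapsto p+(\tau\cos t,\tau\sin t,y)$ the function $f$ has winding number one, so the restriction of $\mu$ is discontinuous somewhere. At such a point $\om_\mu$ is at least the distance between two $n$-th roots of $f$, hence at least $c\,r^{s/n}$. The coordinates $(\tau,y)$ form a $1$-Lipschitz function of $x$. Therefore
\[
 \cH^{m-1}\big(B_r(p)\cap\{\om_\mu\ge c\,r^{s/n}\}\big)\ge c\,r^{m-1}.
\]
It follows that the first integral is at least $c\sum_\nu\nu^{-2}2^{\nu(1-sq/n)}=\infty$.

For $r=2^{-\nu}$ and $h=2re_1$ we have $f(x+h)=0$ on every ball $B_r(p)$ of the $\nu$-th generation. So the second integral is at least $c\,\nu^{-2}r^{sq/n}$, which is not $O(r)$.
\end{proof}

\begin{remark}
The second assertion also holds for $m=1$, with any $\phi\ne0$. For $s<n$ and $q=1$ it shows that $|f|^{1/n}\notin BV(\Om)$. Fix $1\le j\le n$ and a small $\de>0$. The polynomial $(Z-1)^n-\de fZ^{n-j}$ has only one nonconstant coefficient. Any root $\mu$ stays near $1$, and $|\de f|^{1/n}=|\mu-1|\,|\mu|^{j/n-1}$ is a Lipschitz function of $\mu$. Hence $\mu\notin BV(\Om)$.

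Next consider $(Z-1)^n=\sin(\tau x_1)$ on $(0,1)^m$, where $\tau>0$. Here $R(a)\approx1$ and $N_n(a)\approx\max\{\tau,\tau^{1/n}\}$. The variation of any root is at least that of $|\sin(\tau x_1)|^{1/n}$, which is comparable to $N_n(a)$. The gradient of this function is not in $L^{n'}$.
\end{remark}

The obstruction in the next example is of the kind used by Smale \cite{Sm87} and Vassiliev \cite{Va88} to bound the topological complexity of root finding.

\begin{example}
Let $\la$ be any parameterization of the roots of $Z^3+uZ+v$ on a ball $B$ centered at $0\in\C^2=\R^4$, and let $D\subseteq B$ be dense. Then $\la|_D$ has at least three limit values at some point of $B$.
\end{example}

\begin{proof}
For small $\de>0$ let $Y$ be the set of $z\in\C^3$ with distinct entries, $z_1+z_2+z_3=0$, and $|z|=\de$. It is a $3$-sphere with three circles removed, so it is path connected. The symmetric group acts freely on $Y$. The set $F:=Y\cap\ol{\la(D)}$ is closed in $Y$ and meets every orbit. Each $z\in F$ is a limit value of $\la|_D$ at the point $(u,v)$ whose roots are $z$. Suppose that $F$ meets each orbit at most twice.

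Let $\kappa$ be a transposition, $\tau z:=(z_2,z_3,z_1)$, and $G:=F\cup\kappa F$. The relatively closed sets $G,\tau G,\tau^2G$ cover $Y$ and have no common point. With $\zeta=e^{2\pi\ii/3}$, the continuous function
\[
 \psi(z):=\sum_{j=0}^2\zeta^j\dist(z,\tau^jG)
\]
has no zero on $Y$, because the three distances are never all equal. It satisfies $\psi(\tau z)=\zeta\psi(z)$. The winding number of $[0,2\pi]\ni t\mapsto\psi(e^{\ii t}z)$ is independent of $z\in Y$. If $z$ is a multiple of $(1,\zeta^{\pm1},\zeta^{\pm2})$, then $\tau z=\zeta^{\pm1}z$, so the winding number is congruent to $\pm1$ modulo $3$. The two choices of sign contradict each other.
\end{proof}

\section{Radicals and a packing estimate}\label{sec:packing}

\subsection{Scale-invariant seminorms}

We treat two situations at once. The second is needed only for Theorem~\ref{thm:sobolev}.

\begin{setup}\label{setup}
A function \emph{of order $s$} on a cube $Q$ is one of the following.
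\begin{itemize}
\item[(H)] $s=k+\al>0$ and $f\in C^{k,\al}(\ol Q)$. We let $[f]_Q$ be $\ell_Q^s$ times the largest $\al$-H\"older constant on $Q$ of the derivatives of order $k$.
\item[(S)] $m=1$, $s=k+1\ge2$ is an integer, and $f\in W^{s,1}(Q^\circ)\subseteq C^k(\ol Q)$. We put $[f]_Q:=\ell_Q^{s}\fint_Q|f^{(s)}|$.
\end{itemize}
In both cases we set
\[
 \sn f_Q:=\osc_Qf+[f]_Q .
\]
This number does not change when $f$ is transported to the unit cube by translation and dilation.
\end{setup}

Let $Q$ be the unit cube. The difference between $f$ and its Taylor polynomial of degree $k$ at $0$ has $C^k$-norm at most $C[f]_Q$. All norms on the polynomials of degree at most $k$ modulo constants are equivalent. After rescaling we obtain, on any cube,
\begin{align}
 \ell_Q^{|\gamma|}\sup_Q|\partial^\gamma f|&\le C\sn f_Q
   &&\text{for }1\le|\gamma|\le k,\label{eq:interm}\\
 \sn f_Q&\le C\Big(\ell_Q\fint_Q|\nabla f|+[f]_Q\Big)&&\text{if }s>1.\label{eq:poincare}
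\end{align}
If $s\le1$, then \eqref{eq:poincare} holds without the gradient term.

Suppose that $u=(u_1,\dots,u_n)$ maps $\ol Q$ into a compact convex set $U$ and that $\psi$ is smooth near $U$. Then
\begin{equation}\label{eq:comp}
 \max_j\sn{u_j}_Q\le\de\le A\quad\Longrightarrow\quad
 \sn{\psi\circ u}_Q\le C(m,s,\psi,U,A)\,\de .
\end{equation}
For $k=0$ this holds because $\psi$ is Lipschitz on $U$. For $k\ge1$ it follows from \eqref{eq:interm} and the chain rule, each term of which contains at least one derivative of $u$ as a factor.

\subsection{The estimate for radicals}

In case (H) the next lemma is due to Ghisi and Gobbino \cite{GG13}; see \cite[Section 3]{PR18} for complex-valued functions. We give a proof that covers (S) as well. Like theirs, it works on intervals of monotonicity.

\begin{lemma}\label{lem:GG}
Let $f$ be a complex-valued function of order $s>1$ on the unit cube $Q_0$. Put $g_f:=|\nabla f|\,|f|^{1/s-1}$ where $f\ne0$, and $g_f:=0$ elsewhere. Then
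\[
 \|g_f\|_{s',w,Q_0}\le C(m,s)\sn f_{Q_0}^{1/s}.
\]
\end{lemma}

\begin{proof}
The gradient of a $C^1$-function vanishes almost everywhere on its zero set, so $g_f\le g_{\Re f}+g_{\Im f}$ almost everywhere. By this, Fubini's theorem, and homogeneity, we may assume that $f$ is real, $m=1$, and $\sn f_{Q_0}\le1$. For each component $I$ of $\{t\in(0,1):f'(t)\ne0\}$ let $A_I:=\sup_I|f'|$. We claim that
\begin{equation}\label{eq:sumA}
 \sum_IA_I^{1/(s-1)}\le C.
\end{equation}

Let $\nu$ be the measure $dt$ in case (H) and $(1+|f^{(s)}|)\,dt$ in case (S). Its total mass is at most $2$. If $f'$ has $k$ distinct zeros in a compact interval $K$, then each of $f',\dots,f^{(k)}$ has a zero in $K$, by Rolle's theorem. Hence
\[
 \sup_K|f'|\le|K|^{k-1}\osc_Kf^{(k)}\le\nu(K)^{s-1}.
\]
Take finitely many components $I_i=(x_i,y_i)$, $1\le i\le L$, numbered from left to right. For $i\le L-k$ the interval $K_i:=[x_i,y_{i+k-1}]$ contains the zeros $y_i,\dots,y_{i+k-1}$ of $f'$. So $A_{I_i}^{1/(s-1)}\le\nu(K_i)$. Almost every point lies in at most $k$ of the $K_i$. The at most $k$ remaining terms are bounded by \eqref{eq:interm}. This proves \eqref{eq:sumA}.

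Let $T>0$. On $B_I:=I\cap\{g_f>T\}$ we have $|f|^{1/s}<(A_I/T)^{1/(s-1)}$. Since $f$ is strictly monotone on $I$, the substitution $y=f(t)$ gives
\[
 T\,|B_I|\le\int_{B_I}|f'|\,|f|^{1/s-1}\,dt\le2s\,(A_I/T)^{1/(s-1)}.
\]
Summing over $I$ we get $|\{g_f>T\}|\le CT^{-s'}$.
\end{proof}

\subsection{Packing of the stopping cubes}

Let $a=(0,a_2,\dots,a_n)$ be of order $s$ on the unit cube $Q_0$, and let $\ep\in(0,1)$. For a dyadic subcube $Q$ put
\[
 \rho:=\max_j|a_j|^{1/j},\qquad\rho_Q:=\max_{\ol Q}\rho,\qquad
 \sigma_Q:=\rho_Q^{n/s}/\ell_Q .
\]
We call $Q$ \emph{good} if $\rho_Q>0$ and $\sn{a_j}_Q\le\ep\rho_Q^j$ for all $j$. Let $\cG$ be the family of maximal good dyadic subcubes. They are disjoint. They cover $Q_0\cap\{\rho>0\}$, because $\sn{a_j}_Q\to0$ as $\ell_Q\to0$.

\begin{proposition}\label{prop:packing}
Suppose that $|a_j|\le A$ and $\sn{a_j}_{Q_0}\le A$ for all $j$, where $A\ge1$. There is $C=C(n,m,s,\ep,A)$ such that
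\begin{equation}\label{eq:pack1}
 \sum_{Q\in\cG}\rho_Q^{n/s}\,\ell_Q^{m-1}\le C
\end{equation}
and, if $s>1$,
\begin{equation}\label{eq:pack2}
 \sum_{Q\in\cG,\ \sigma_Q>T}|Q|\le C\,T^{-s'}\qquad\text{for all }T>0.
\end{equation}
\end{proposition}

\begin{proof}
Put $g:=\sum_jg_{a_j}$ if $s>1$, and $g:=0$ otherwise. Put $w:=A$ in case (H) and $w:=\sum_j|a_j^{(s)}|$ in case (S). On any dyadic subcube $Q$ we have $[a_j]_Q\le\ell_Q^s\fint_Qw$. If $s>1$, we also have $|\nabla a_j|\le\rho_Q^{j-j/s}g$ almost everywhere in $Q$.

Suppose that $\rho_Q>0$ and that $Q$ is not good. By \eqref{eq:poincare} there is $j$ with
\[
 \ep\rho_Q^j<\sn{a_j}_Q\le C\Big(\ell_Q\,\rho_Q^{j-j/s}\fint_Qg+\ell_Q^s\fint_Qw\Big).
\]
One of the two terms on the right is at least half of the left side. Thus $\rho_Q^{j/s}\le C\ell_Q\fint_Qg$ or $\rho_Q^{j/s}\le C\ell_Q(\fint_Qw)^{1/s}$. Since $\rho_Q\le A$ and $j\le n$, we conclude that
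\begin{equation}\label{eq:bad}
 \sigma_Q\le C\fint_Qg+C\Big(\fint_Qw\Big)^{1/s}.
\end{equation}

Now let $Q\in\cG$. If $Q=Q_0$, then $\sigma_Q\le C$. Otherwise \eqref{eq:bad} applies to the dyadic parent $\hat Q$, and $\sigma_Q\le2\sigma_{\hat Q}$. With $\cM$ the dyadic maximal operator of $Q_0$, this gives
\[
 \sigma:=\sum_{Q\in\cG}\sigma_Q\ind_Q\le C\big(1+\cM g+(\cM w)^{1/s}\big).
\]
If $s\le1$, then $\sigma\le C$. Let $s>1$. The operator $\cM$ is bounded on $L^{s'}_w$, so $\|\cM g\|_{s',w,Q_0}\le C$ by Lemma~\ref{lem:GG}. In case (H), $\cM w=A$. In case (S), the weak type $(1,1)$ inequality bounds $(\cM w)^{1/s}$ in $L^s_w(Q_0)$, and $s\ge2\ge s'$. Hence $\|\sigma\|_{s',w,Q_0}\le C$, which is \eqref{eq:pack2}. In all cases $\int_{Q_0}\sigma\le C$, which is \eqref{eq:pack1}.
\end{proof}

\section{Background on functions of bounded variation}\label{sec:BV}

\subsection{Standard facts}

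Let $V\subseteq\R^m$ be open. A function $u\in L^1(V)$ is in $BV(V)$ if $Du$ is a finite measure, and $\|u\|_{BV(V)}=\|u\|_{L^1(V)}+|Du|(V)$. The measure $Du$ is the sum of $\nabla u\,dx$, a jump part, and a Cantor part $D^cu$. The space $SBV(V)$ is defined by $D^cu=0$. We use the following facts from \cite{AFP00}, for scalar or vector-valued functions.
\begin{itemize}
\item[(B1)] $SBV(V)$ is a closed subspace of the Banach space $BV(V)$ (Corollary 4.3).
\item[(B2)] If $Q$ is a cube and $u\in SBV(Q^\circ)$ is bounded, then its extension by zero is in $SBV(\R^m)$ and has variation at most $|Du|(Q^\circ)+\|u\|_{L^\infty}\cH^{m-1}(\partial Q)$ (Theorem 3.87 and Corollary 3.89).
\item[(B3)] If $u\in BV(V)$, then $\nabla u=0$ almost everywhere on $\{u=0\}$. The measure $|D^cu|$ vanishes on the set where $u$ has approximate limit $0$, and on sets that are $\sigma$-finite for $\cH^{m-1}$ (Propositions 3.73 and 3.92).
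\item[(B4)] Let $u\in BV(V)$. Its restriction to almost every line parallel to $e_i$ has bounded variation, and the approximate derivative of the restriction is $\nabla u\cdot e_i$. Moreover, $u\in SBV(V)$ if and only if almost all these restrictions are in $SBV$, for each $i$ (Theorems 3.107 and 3.108).
\end{itemize}

\subsection{Switching between finitely many functions}

\begin{lemma}\label{lem:switch}
Let $I$ be a bounded open interval and $u_1,\dots,u_n\in SBV(I,\C)$. Let $\mu:I\to\C$ satisfy $\prod_i(\mu-u_i)=0$ almost everywhere.
\begin{enumerate}
\item If $\mu\in BV(I)$, then $\mu\in SBV(I)$ and $|\mu'|\le\max_i|u_i'|$ almost everywhere.
\item If $\mu$ is continuous, then it is absolutely continuous, and so \textup{(1)} applies.
\end{enumerate}
\end{lemma}

\begin{proof}
Take right-continuous representatives. Then the product vanishes everywhere.

(1) Up to a countable set, $I$ is covered by the sets of points at which $\mu-u_i$ is continuous and zero. On the $i$-th set, $D^c\mu=D^c(\mu-u_i)$ vanishes and $\mu'=u_i'$ almost everywhere, by (B3).

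(2) Passing to real and imaginary parts, we may assume that all functions are real. Let $[x,y]\subseteq I$ and $\de>0$. Remove finitely many points from $[x,y]$ so that the remaining jumps of $u_i$ have total height less than $\de$. The image of each remaining interval has diameter at most the variation of $u_i$ on it. Letting $\de\to0$, we see that $u_i([x,y])$ has outer measure at most $\int_x^y|u_i'|$. By the intermediate value theorem these $n$ images cover the segment between $\mu(x)$ and $\mu(y)$. Therefore $|\mu(y)-\mu(x)|\le\sum_i\int_x^y|u_i'|$.
\end{proof}

\subsection{Gluing along dyadic cubes}

For a bounded Borel map $\la$ from a cube $Q$ to some $\C^d$ we define
\begin{align*}
 \cJ_q(\la,Q)&:=\int_{Q^\circ}\om_\la^{\,q}\,d\cH^{m-1}&&(q>0),\\
 \cV_q(\la,Q)&:=\sup_{h\ne0}\frac1{|h|}\int_{Q\cap(Q-h)}|\la(x+h)-\la(x)|^q\,dx&&(q\ge1),\\
 \cD(\la,Q)&:=\begin{cases}|D\la|(Q^\circ)&\text{if }\la\in SBV(Q^\circ),\\ \infty&\text{otherwise}\end{cases}&&(q=1).
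\end{align*}
We call each of these an \emph{energy of degree $q$}. Such an energy $\Phi$ satisfies
\[
 \Phi(t\la,Q)=t^q\Phi(\la,Q),\qquad
 \Phi(\la+\mu,Q)\le2^q\big(\Phi(\la,Q)+\Phi(\mu,Q)\big)
\]
for $t>0$. Moreover, $\Phi(\la,Q)$ is $\ell_Q^{m-1}$ times the energy of $\la$ transported to the unit cube.

\begin{lemma}\label{lem:glue}
Let $\cG$ be a family of disjoint dyadic subcubes of a cube $Q_0$. Let $\la$ be a Borel map on $Q_0$ with $|\la|\le\varphi$, where $\varphi$ is continuous on $\ol Q_0$ and vanishes on $Q_0\setminus\bigcup\cG$. Put $\varphi_Q:=\max_{\ol Q}\varphi$. Every energy of degree $q$ satisfies
\[
 \Phi(\la,Q_0)\le\sum_{Q\in\cG}\Big(\Phi(\la,Q)+C(m,q)\,\varphi_Q^q\,\ell_Q^{m-1}\Big).
\]
\end{lemma}

\begin{proof}
We may assume that the right side is finite.

For $\cJ_q$, use $\om_\la\le2\varphi$ on the boundaries of the cubes and outside $\bigcup\cG$.

For $\cV_q$, the points $x$ for which $x$ and $x+h$ lie in a common cube of $\cG$ contribute at most $|h|\sum_Q\cV_q(\la,Q)$ to the integral. At the other points the integrand is at most $2^q(|\la(x)|^q+|\la(x+h)|^q)$. Since $\la=0$ outside $\bigcup\cG$ and $|Q\setminus(Q\pm h)|\le m|h|\ell_Q^{m-1}$, they contribute at most $2^{q+1}m|h|\sum_Q\varphi_Q^q\ell_Q^{m-1}$.

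For $\cD$, (B2) shows that $\la=\sum_Q\ind_Q\la$ is a series of $SBV$-functions which converges absolutely in $BV(Q_0^\circ)$, with the stated bound for the variation. Its sum is in $SBV$ by (B1).
\end{proof}

\section{Admissible parameterizations}\label{sec:adm}

In this section $Q_0$ is any cube and $a:\ol Q_0\to\C^n$ is merely continuous.

\subsection{Splitting}

We recall the universal splitting of \cite[Section 4]{PR18}. Let $n\ge2$, $H:=\{u\in\C^n:u_1=0\}$, and $K:=\{u\in H:\|u\|_\infty=1\}$. For $u\in K$ the roots of $P_u$ have sum zero and are not all zero. So $P_u$ is a product of two coprime monic polynomials of positive degree. The Jacobian of the multiplication of monic polynomials is their resultant, up to sign. Hence the factorization extends holomorphically to a neighborhood of $u$.

By compactness we can fix, once for each degree $n$, a number $\ep=\ep(n)\in(0,1)$ and finitely many closed polydiscs $U\subseteq H$ with the following properties.
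\begin{itemize}
\item Each $U$ has its center in $K$ and radius at most $1/2$.
\item Near each $U$ there are holomorphic maps $\beta_U$ and $\gamma_U$, with values in $\C^d$ and $\C^{n-d}$ for some $1\le d<n$, such that $P_u=P_{\beta_U(u)}P_{\gamma_U(u)}$.
\item For each $u\in K$, some $U$ contains $\{v\in H:\|v-u\|_\infty\le\ep\}$.
\end{itemize}

Define the Tschirnhausen transform $\tilde a:\ol Q_0\to H$ by $P_{\tilde a}(Z)=P_a(Z-a_1/n)$. Its components are polynomials in $a$. Put $\rho:=\max_j|\tilde a_j|^{1/j}$ and $\rho_Q:=\max_{\ol Q}\rho$. A dyadic subcube $Q$ is \emph{split} if there are $r>0$ and one of the polydiscs $U$ with
\begin{equation}\label{eq:split}
 r^{-1}*\tilde a(\ol Q)\subseteq U .
\end{equation}
In that case $r/2\le\rho\le2r$ on $\ol Q$, and $P_{r^{-1}*\tilde a}=P_bP_c$ on $\ol Q$, where
\begin{equation}\label{eq:factors}
 b:=\beta_U(r^{-1}*\tilde a),\qquad c:=\gamma_U(r^{-1}*\tilde a).
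\end{equation}
Dyadic subcubes of a split cube are split, with the same $r$ and $U$. Furthermore,
\begin{equation}\label{eq:criterion}
 \rho_Q>0\ \text{ and }\ \osc_Q\tilde a_j\le\ep\rho_Q^j\ \text{ for all }j
 \quad\Longrightarrow\quad Q\text{ is split}.
\end{equation}
Indeed, $\rho_Q^{-1}*\tilde a(x)\in K$ at a point $x\in\ol Q$ where $\rho$ is maximal.

Let $\cW$ be the family of maximal split dyadic subcubes of $Q_0$. If $x\in\ol Q_0$ and $\rho(x)>0$, then by \eqref{eq:criterion} all sufficiently small dyadic cubes near $x$ are split. So $\cW$ is a partition of $Q_0\cap\{\rho>0\}$, and some neighborhood of each such $x$ meets only finitely many cubes of $\cW$.

\subsection{The construction}

\begin{definition}
We define \emph{admissible} parameterizations on a cube by induction on the degree. In degree one, $\la=-a_1$ is admissible. In degree $n\ge2$, a parameterization $\la$ of the roots of $P_a$ on $Q_0$ is admissible if on each $Q\in\cW$ it has the form
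\begin{equation}\label{eq:adm}
 \la=-\frac{a_1}n(1,\dots,1)+r\,(\mu,\nu).
\end{equation}
Here $r$ and $U$ satisfy \eqref{eq:split}, and $\mu$ and $\nu$ are admissible on $Q$ for the factors $P_b$ and $P_c$ in \eqref{eq:factors}.
\end{definition}

On $\{\rho=0\}$ all roots equal $-a_1/n$, so there is nothing to choose. By induction, admissible parameterizations exist and are Borel. The notion is invariant under translations and dilations of $x$. If $\la$ is admissible for $a$, then $t\la$ is admissible for $t*a$, and $\la+\frac{a_1}n(1,\dots,1)$ is admissible for $\tilde a$.

\begin{lemma}\label{lem:restrict}
If $\la$ is admissible on $Q_0$, then it is admissible on every dyadic subcube $Q'$. If $Q'$ is split, then $\la$ has the form \eqref{eq:adm} on $Q'$.
\end{lemma}

\begin{proof}
We use induction on the degree. If $Q'$ is split, then it lies in some $Q\in\cW$. We keep $r$ and $U$ and restrict $\mu$ and $\nu$. If $Q'$ is not split, then its maximal split subcubes are the cubes of $\cW$ that it contains.
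\end{proof}

\subsection{The discontinuity set}

\begin{proposition}\label{prop:structure}
An admissible parameterization has properties \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:main} on $Q_0^\circ$.
\end{proposition}

\begin{proof}
We may assume that $Q_0$ is the unit cube. Both parts go by induction on the degree, and degree one is trivial. By \eqref{eq:cauchy}, $|\la_i+a_1/n|\le2\rho$. So $\la$ is continuous at, or extends continuously to, every zero of $\rho$ in $\ol Q_0$.

(1) We show that $n-1$ flat hypersurfaces normal to each $e_i$ suffice. Let $O:=Q_0^\circ\cap\{\rho>0\}$. For a closed $(m-1)$-dimensional face $F$ of a cube $Q\in\cW$, let $F^*$ be the set of points of $O$ that lie in the hyperplane of $F$ at distance less than $\ell_Q$ from $F$. It is open in that hyperplane. The sets $F^*$ are locally finite in $O$, because $\cW$ is, and because only finitely many dyadic cubes exceed a given size. Hence the union $E_i$ of those $F^*$ that are normal to $e_i$ is a flat hypersurface. Every point of $O\setminus\bigcup_iE_i$ is interior to a cube of $\cW$.

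Inside $Q^\circ$, for $Q\in\cW$, the maps $\mu$ and $\nu$ together need $(d-1)+(n-d-1)=n-2$ flat hypersurfaces normal to $e_i$, some of which may be empty. Number them from $1$ to $n-2$. The open sets $Q^\circ$ are disjoint, so the union over $Q$ of the hypersurfaces with a given number is again flat. With $E_i$ this makes $n-1$.

(2) We claim the following. If $x\in\ol Q_0$ and $Q'$ is a sufficiently small dyadic subcube whose closure contains $x$, then $\la(y)$ converges as $y\to x$ in $Q'$ (with $y=x$ allowed if $x\in Q'$). This is known if $\rho(x)=0$. Otherwise $Q'$ lies in one of the finitely many $Q\in\cW$ whose closure contains $x$, and the claim follows from \eqref{eq:adm} and the induction hypothesis.

Let $x\in Q_0^\circ$ have exactly $l$ dyadic rational coordinates. In each late generation there are $2^l$ dyadic cubes whose closures contain $x$. They cover a neighborhood of $x$, in which they are separated by $l$ hyperplanes $\{y_i=x_i\}$. Near $x$, each open orthant lies in one of these cubes, so $\la$ has a limit within it. If $l=0$, then $\la$ is continuous at $x$. If $l=1$, then it is continuous or jumps between two one-sided limits. The points with $l\ge2$ lie in countably many affine subspaces of codimension two.
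\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:range}}\label{sec:proof}

\subsection{The induction on the degree}

\begin{proposition}\label{prop:induction}
Let $n\ge1$, $A\ge1$, and $0<\eta\le A$. Let $a$ be of order $s$ on the unit cube $Q_0$, in either case of Setup~\ref{setup}, with
\[
 |a_j|\le A,\qquad\sn{a_j}_{Q_0}\le\eta\qquad(1\le j\le n).
\]
Let $\la$ be an admissible parameterization of the roots of $P_a$.
\begin{enumerate}
\item For every energy $\Phi$ of degree $q\ge n/s$ we have $\Phi(\la,Q_0)\le C\eta^{q/n}$.
\item If $s\ge n$, then $\la\in SBV(Q_0^\circ)$ and $\|\nabla\la\|_{n',w,Q_0}\le C\eta^{1/n}$.
\end{enumerate}
The constants depend only on $n$, $m$, $s$, $q$, and $A$.
\end{proposition}

\begin{proof}
Let $n=1$. Then $\la=-a_1$ is H\"older continuous with exponent $\min\{1,s\}$ and constant $C\eta$. So $\cJ_q(\la,Q_0)=0$. For $\cV_q$ we have $q\min\{1,s\}\ge1$, which gives the bound. For $\cD$ and in (2) we have $s\ge1$, so $\la$ is Lipschitz.

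Let $n\ge2$, and assume the proposition in all smaller degrees. The first assertion of (2) is contained in (1), with $\Phi=\cD$. For the second we may assume $s=n$, by \eqref{eq:interm}.

By \eqref{eq:comp}, $\tilde a$ satisfies the hypotheses with $A$ and $\eta$ multiplied by a constant. The summand $-a_1/n$ obeys the required estimates, by the case of degree one and $\eta\le C\eta^{1/n}$. So we may assume $a_1=0$. Then $\rho\le A$, and $|\la|\le2\sqrt n\,\rho$ by \eqref{eq:cauchy}. Fix a finite exponent $p$ with
\[
 n'<p\le(n-1)'.
\]

\emph{Step 1: One cube.} Let $Q$ be a dyadic subcube and $0<\de\le\ep=\ep(n)$. Suppose that
\[
 \rho_Q>0\qquad\text{and}\qquad\sn{a_j}_Q\le\de\rho_Q^j\quad\text{for all }j .
\]
Then $Q$ is split, by \eqref{eq:criterion}. By Lemma~\ref{lem:restrict}, $\la=r(\mu,\nu)$ on $Q$, where $\rho_Q/2\le r\le2\rho_Q$ and $\mu,\nu$ are admissible for $P_b,P_c$. We have $\sn{r^{-j}a_j}_Q\le2^n\de$. By \eqref{eq:factors} and \eqref{eq:comp}, the components of $b$ and $c$ are bounded by a constant, and their seminorms $\sn{\cdot}_Q$ are at most $C\de$.

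Transport $Q$ to the unit cube and apply the induction hypothesis to both factors. For a factor of degree $d<n$ we have $q\ge d/s$, $\de^{1/d}\le\de^{1/n}$, and $d'\ge p$. Scaling back, we obtain
\begin{equation}\label{eq:one1}
 \Phi(\la,Q)\le C\,\de^{q/n}\rho_Q^q\,\ell_Q^{m-1}
\end{equation}
and, if $s=n$,
\begin{equation}\label{eq:one2}
 |\{x\in Q:|\nabla\la(x)|>T\}|\le C\,|Q|\Big(\frac{\de^{1/n}\rho_Q}{\ell_Q\,T}\Big)^p
 \qquad\text{for all }T>0.
\end{equation}

\emph{Step 2: The estimates without the factor involving $\eta$.} Let $\cG$ be the family of maximal good cubes from Proposition~\ref{prop:packing}, for $\ep=\ep(n)$. Step 1 applies to each $Q\in\cG$ with $\de=\ep$. We use Lemma~\ref{lem:glue} with $\varphi=2\sqrt n\,\rho$, then \eqref{eq:one1} and \eqref{eq:pack1}. Since $q\ge n/s$ and $\rho\le A$,
\[
 \Phi(\la,Q_0)\le C\sum_{Q\in\cG}\rho_Q^q\,\ell_Q^{m-1}
 \le C\sum_{Q\in\cG}\rho_Q^{n/s}\,\ell_Q^{m-1}\le C.
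\]

Now let $s=n$, so that $\sigma_Q=\rho_Q/\ell_Q$. We have just shown that $\la\in SBV(Q_0^\circ)$. Outside $\bigcup\cG$ we have $\la=0$, and so $\nabla\la=0$ almost everywhere. Given $T>0$, we count the cubes with $\sigma_Q>T$ with their full volume. To those with $2^{-i-1}T<\sigma_Q\le2^{-i}T$, $i\in\N$, we apply \eqref{eq:one2}. By \eqref{eq:pack2},
\begin{align*}
 |\{|\nabla\la|>T\}|
 &\le\sum_{\sigma_Q>T}|Q|+C\sum_{i=0}^\infty2^{-ip}\sum_{\sigma_Q>2^{-i-1}T}|Q|\\
 &\le C\,T^{-n'}\Big(1+\sum_{i=0}^\infty2^{-i(p-n')}\Big)\le C\,T^{-n'}.
\end{align*}
Thus $\|\nabla\la\|_{n',w,Q_0}\le C$. Note that this step is valid for every value of $A$.

\emph{Step 3: The dependence on $\eta$.} Put $\rho_0:=\rho_{Q_0}$. If $\rho_0=0$, then $\la=0$. Otherwise let $\de:=\eta\max_j\rho_0^{-j}$. Since $\rho_0\le A$, we have $\de\rho_0^n\le C\eta$.

If $\de\le\ep$, then Step 1 applies to $Q_0$, and \eqref{eq:one1} and \eqref{eq:one2} give both assertions.

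If $\de>\ep$, then $\rho_0\le C\eta^{1/n}$. So the components of $\eta^{-1/n}*a$ are bounded by a constant, and their seminorms are at most $\eta^{1-j/n}\le A$. Step 2, applied to $\eta^{-1/n}*a$ and $\eta^{-1/n}\la$, gives both assertions.
\end{proof}

\subsection{Scale-invariant bounds on cubes}

\begin{proposition}\label{prop:cube}
Let $n\ge2$, $s=k+\al>0$, and $a\in C^{k,\al}(\ol Q,\C^n)$, where $Q$ is any cube. Put
\[
 R:=\max_j\sup_Q|a_j|^{1/j},\qquad N:=\max_j\big(R^{n-j}\sn{a_j}_Q\big)^{1/n}.
\]
Let $\la$ be admissible on $Q$. Every energy of degree $q=n/s$ satisfies
\[
 \Phi(\la,Q)\le C(n,m,s)\,N^q\,\ell_Q^{m-1}.
\]
If $s=n$, then also $\|\nabla\la\|_{n',w,Q}\le C(n,m)\,N\,\ell_Q^{m/n'-1}$.
\end{proposition}

\begin{proof}
The case $R=0$ is trivial. By the two scalings we may assume that $Q$ is the unit cube and $R=1$. Then $\max_j\sn{a_j}_Q=N^n$. If $N\le1$, we apply Proposition~\ref{prop:induction} with $\eta=N^n$ (or with $\eta\downarrow0$ if $N=0$).

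If $N>1$, divide $Q$ into dyadic cubes $Q'$ of equal side $\ell$, where $N^{-q}/2<\ell\le N^{-q}$. Then $\sn{a_j}_{Q'}\le2+\ell^sN^n\le3$. Proposition~\ref{prop:induction} gives $\Phi(\la,Q')\le C\ell^{m-1}$. There are $\ell^{-m}$ cubes, so Lemma~\ref{lem:glue} with $\varphi=2\sqrt n$ yields $\Phi(\la,Q)\le C/\ell\le CN^q$. If $s=n$, we also have $|Q'\cap\{|\nabla\la|>T\}|\le C|Q'|(\ell T)^{-n'}$. Summing over $Q'$ gives $\|\nabla\la\|_{n',w,Q}\le C/\ell\le CN$.
\end{proof}

For $m=1$ and $s=n$, Lemma~\ref{lem:switch} transfers the last estimate to every continuous root. This is a scale-invariant bound as requested in \cite[Open Problem 1]{PR18}.

\subsection{Lipschitz domains}

Stein's extension operator $\mathfrak E$ is linear and bounded from $W^{k,p}(\Om)$ to $W^{k,p}(\R^m)$, simultaneously for all $k\in\N$ and $1\le p\le\infty$ \cite[Chapter VI, Theorem 5]{St70}. It is also bounded from $C^{k,\al}(\ol\Om)$ to $C^{k,\al}(\R^m)$. Indeed, $F\mapsto\mathfrak E(F|_\Om)$ is bounded on $W^{k,\infty}(\R^m)$ and on $W^{k+1,\infty}(\R^m)=C^{k,1}(\R^m)$, hence on $C^{k,\al}(\R^m)$ by real interpolation. By Whitney's theorem, each element of $C^{k,\al}(\ol\Om)$ is the restriction of some $F\in C^{k,\al}(\R^m)$ of comparable norm.

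\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:range}]
Fix $x_0\in\Om$ and a cube $Q$ with $\ol\Om\subseteq Q^\circ$. Put $\hat a:=a(x_0)+\mathfrak E(a-a(x_0))$, and let $\la$ be an admissible parameterization for $\hat a$ on $Q$. These choices do not depend on $s$. By Proposition~\ref{prop:structure}, $\la|_\Om$ has properties (1) and (2).

If $a\in C^{k,\al}(\ol\Om,\C^n)$, then
\[
 \sup_Q|\hat a_j|\le C\|a_j\|_{L^\infty(\Om)},\qquad
 \sn{\hat a_j}_Q\le C\inf_{c\in\C}\|a_j-c\|_{C^{k,\al}(\ol\Om)}.
\]
So the number $N$ of Proposition~\ref{prop:cube}, formed with $\hat a$, is at most $CN_s(a)$. The choice $\Phi=\cJ_q$ gives \eqref{eq:jump}. For $s\le n$, the choice $\Phi=\cV_q$ gives \eqref{eq:besov}. For $s=n$, the choice $\Phi=\cD$ and the gradient bound give $\la\in SBV(\Om,\C^n)$ and \eqref{eq:main}. Finally, \eqref{eq:mainBV} follows from \eqref{eq:main} and \eqref{eq:cauchy}.
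\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cont}]
Let $\la$ be given by Theorem~\ref{thm:main}. By (B4) and Lemma~\ref{lem:switch}, $\mu$ is absolutely continuous on every component of $V\cap L$, for almost every line $L$ parallel to a coordinate axis. Moreover, $|\partial_i\mu|\le|\nabla\la|$ almost everywhere in $V$. As $\mu$ is bounded, it follows that $\mu\in W^{1,1}(V)$, and \eqref{eq:main} gives the estimate.
\end{proof}

\section{Proof of Theorem \ref{thm:sobolev}}\label{sec:sobolev}

\subsection{Sorting is Lipschitz on average}

For $z\in\C^n$ let $z^\theta$ be the increasing rearrangement of $z$ in the order defined by $\theta\in\Sone$. The next lemma plays the role of the averaging inequalities in \cite{DI03,IL19}.

\begin{lemma}\label{lem:sort}
For all $z,w\in\C^n$,
\[
 \fint_{\Sone}\|z^\theta-w^\theta\|_1\,d\theta\le\Big(1+\frac{2(n-1)}\pi\Big)\|z-w\|_1 .
\]
\end{lemma}

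\begin{proof}
Put $z(t):=(1-t)z+tw$ and $d_{ij}(t):=z_i(t)-z_j(t)$ for $i<j$. Assume first that no $d_{ij}$ vanishes on $[0,1]$. For all but finitely many $\theta$, each affine function $\Re\theta d_{ij}$ is nonzero at $t=0$ and $t=1$. It then has at most one zero $t_{ij}(\theta)$ in $(0,1)$.

Between consecutive zeros the order of the entries is constant, and $z(t)^\theta$ moves with speed $\|z-w\|_1$. As $t$ passes a zero, the order changes by a product of adjacent transpositions, one for each pair with $t_{ij}(\theta)=t$. Such a transposition moves the tuple by $2|d_{ij}(t)|$. Hence
\[
 \|z^\theta-w^\theta\|_1\le\|z-w\|_1+2\sum_{i<j}|d_{ij}(t_{ij}(\theta))|,
\]
where a term is zero if $t_{ij}(\theta)$ does not exist.

The equation $t_{ij}(\theta)=t$ means $\theta=\pm\ii\,\ol{d_{ij}(t)}/|d_{ij}(t)|$. These two points move on $\Sone$ with speed at most $|d_{ij}'|/|d_{ij}(t)|$. By a change of variables, the mean of $|d_{ij}(t_{ij}(\theta))|$ over $\Sone$ is at most $|d_{ij}'|/\pi$. Since $\sum_{i<j}|d_{ij}'|\le(n-1)\|z-w\|_1$, the inequality follows.

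The pairs $(z,w)$ treated so far are dense. The map $v\mapsto v^\theta$ is continuous at $z$ whenever $\Re\theta z_i\ne\Re\theta z_j$ for all $z_i\ne z_j$, that is, for all but finitely many $\theta$. The same holds at $w$. So Fatou's lemma gives the general case.
\end{proof}

\subsection{End of the proof}

Using $\mathfrak E$ and rescaling, we may assume that $\Om=(0,1)^m$. The map $(\theta,x)\mapsto\la^\theta(x)$ is measurable, since the ordered roots are a semialgebraic function of $\theta$ and the coefficients. By \eqref{eq:cauchy} and Jensen's inequality, $\|\la^\theta\|_{L^1(\Om)}\le CM$.

Write $x=(t,y)$ with $t=x_1$. For almost every $y$ the function $a(\cdot,y)$ is in $W^{n,1}((0,1))$, and we take its continuous representative. Put
\[
 M(y):=\max_j\|a_j(\cdot,y)\|^{1/j}_{W^{n,1}((0,1))}.
\]
By Fubini's theorem and Jensen's inequality, $\int M(y)\,dy\le nM$.

A continuous curve of monic polynomials has a continuous parameterization of its roots \cite[Chapter II, Theorem 5.2]{Ka76}. Let $z_y$ be one for $a(\cdot,y)$. If $M(y)=0$, then $z_y=0$. Otherwise we apply Proposition~\ref{prop:induction}(2), in case (S) with $s=n$, to $M(y)^{-1}*a(\cdot,y)$. Together with Lemma~\ref{lem:switch}(2), it shows that $z_y$ is absolutely continuous and that
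\begin{equation}\label{eq:line}
 \|z_y'\|_{L^1((0,1))}\le C\|z_y'\|_{n',w,(0,1)}\le CM(y).
\end{equation}
For almost every $t$ and all $\theta$ we have $\la^\theta(t,y)=z_y(t)^\theta$. So Lemma~\ref{lem:sort} gives, for $0<h<1$,
\[
 \fint_{\Sone}\int_0^{1-h}|\la^\theta(t+h,y)-\la^\theta(t,y)|\,dt\,d\theta
 \le Ch\,\|z_y'\|_{L^1((0,1))}\le Ch\,M(y).
\]
For $u\in L^1(\Om)$ the difference quotients converge to $D_1u$ as distributions, and so
\[
 |D_1u|(\Om)\le\liminf_{h\downarrow0}\frac1h\int_{\Om\cap(\Om-he_1)}|u(x+he_1)-u(x)|\,dx .
\]
We integrate in $y$ and apply Fatou's lemma in $\theta$, along a sequence $h\downarrow0$. This gives $\fint_{\Sone}|D_1\la^\theta|(\Om)\,d\theta\le CM$. The other coordinates are handled in the same way. This proves the bound for the mean of the $BV$-norms, and in particular $\la^\theta\in BV(\Om,\C^n)$ for almost every $\theta$.

Fix such a $\theta$. For almost every $y$, each component of $\la^\theta(\cdot,y)$ has bounded variation and takes its values among the components of $z_y$. By Lemma~\ref{lem:switch}(1) it is in $SBV$, and its approximate derivative is bounded by $|z_y'|$. The same holds in the other coordinate directions, so $\la^\theta\in SBV(\Om,\C^n)$ by (B4).

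Finally, let $a_1=0$. Then only the indices $j\ge2\ge n'$ contribute to $M(y)$, and Jensen's inequality gives $\int M(y)^{n'}dy\le nM^{n'}$. By \eqref{eq:line},
\[
 |\{|\nabla\la^\theta\cdot e_1|>T\}|\le CT^{-n'}\int M(y)^{n'}\,dy\le C\,(M/T)^{n'},
\]
and likewise for $e_2,\dots,e_m$. This completes the proof of Theorem~\ref{thm:sobolev}. \qed

\end{document}
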